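\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\operatorname{dg}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eig}{\operatorname{eig}}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}[2]{\langle #1,\,#2\rangle}

\title{How Standardization Shapes Spectral Fluctuations\\ Under Arbitrary Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

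\begin{document}
\maketitle

\begin{abstract}
Correlation eigenvalues are computed after every variable has been divided by an estimated scale, and under strong dependence these estimates share common errors. The joint law of leading eigenvalues and spectral sums is known when a fixed number of simple spikes diverge above a bounded bulk, on a scale that grows with the spikes. We derive the law of smooth, compactly supported spectral sums for every sequence of population correlation matrices, assuming finite fourth moments and dimension at most proportional to the sample size. It holds jointly with any finite collection of isolated diverging spikes, simple or multiple, however many other spikes are present. The underlying expansion has a remainder that vanishes without normalization. At this precision a quadratic form in the sample variances appears. It is asymptotically constant when the largest population eigenvalue is of smaller order than the sample size, and otherwise it can contribute chi-square components. As an application, we obtain the law of a residual dispersion statistic whose fluctuations stay bounded under pervasive factors.
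\end{abstract}

\section{Standardization under unrestricted dependence}

A population correlation matrix need not split into a few factors and a bounded remainder. The number of factors may grow with the dimension, several may be equally strong, and their strengths may decay into the bulk without a gap. In each case the sample variances used for standardization are dependent, and their errors reach every eigenvalue. This paper determines their effect without structural assumptions on the population matrix.

For covariance matrices, Bai and Silverstein (2004) proved the central limit theorem for linear spectral statistics (LSS) under a bounded population norm, and Najim and Yao (2016) treated smooth test functions and general fourth moments. Zhang et al.\ (2022) and Liu et al.\ (2023) combined LSS with finitely many bounded or diverging spikes. Yin (2024) allowed a general population norm after dividing the spectrum by that norm. Individual diverging spikes were studied by Cai, Han and Pan (2020) when their number is $o(n^{1/6})$, and by Diaconu (2021) for many more spikes above an identity bulk.

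For correlation matrices, LSS limits were obtained by Gao et al.\ (2017) and Li et al.\ (2024) under independence, and by Mestre and Vallet (2017) and Yin, Zheng and Zou (2023) for bounded population spectra. Morales-Jimenez et al.\ (2021) and Yin and Zhou (2024) described a fixed number of spikes, the latter with multiplicities. Heiny, Hu and Seo (2026) studied non-Gaussian fluctuations of the trace of the squared matrix. Zhao (2026) removed all eigenvalue bounds for the Gaussian log determinant, and noted that his argument does not cover general test functions.

The closest result is Theorem 3.1 of Zhou and Yin (2026). It gives a joint Gaussian limit for the spikes and the residual LSS when the number of spikes is fixed, the spikes are simple and separated, and the bulk is bounded with a convergent spectral distribution. Every residual statistic there is divided by $\{\tr(R^2)/n\}^{1/2}$, where $R$ is the population correlation matrix. For pervasive factors, meaning spikes of order $n$, this divisor has order $\sqrt n$. Any statistic with smaller fluctuations then has limit zero.

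We strengthen that theorem in three ways. First, the LSS law holds for arbitrary $R$, with no bound on its norm, no gap and no limiting spectrum. Second, the joint law allows multiple spikes and places no restriction on the total number of spikes. Third, the LSS are expanded up to $o_p(1)$ without normalization. The resulting law is Gaussian when $\|R\|=o(n)$, and an example shows that this condition cannot be relaxed to $\|R\|\le\epsilon n$ for any $\epsilon>0$.

Expanding a resolvent in the sample variances is an established device, used by Mestre and Vallet (2017) and Yin, Zheng and Zou (2023). Our linear terms extend the contrast matrices of Zhou and Yin (2026). We also use the martingale method of Bai and Silverstein (2004), and follow Najim and Yao (2016) in working with almost analytic extensions and $n$-dependent approximating laws. Two further observations remove the assumptions on $R$. The identity $\tr R=p$ by itself forces the sample covariance matrix to dominate $R$ in the directions where $R$ is large. In addition, the second-order term concentrates faster than exponentially, so it can be approximated simultaneously for all bounded diagonal perturbations.

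Section 2 sets out the model and kernels. Section 3 states the joint law, and Section 4 applies it to residual dispersion. All proofs are in the Supplementary Material that follows Section 4.

\section{Model and statistics for general correlation structures}

\subsection{Observations and sample variances}

Sample correlations do not depend on marginal units, so we take the population variances to be one. Let $y_j=Gx_j$, $1\le j\le n$, where $G$ is a deterministic $p\times p'$ matrix with rows of unit length. With $X=(x_1,\dots,x_n)=(x_{ij})$, put
\[
R=GG^*,\qquad S=n^{-1}XX^*,\qquad \Theta=GSG^* .
\]
We write $\dg A$ for the vector of diagonal entries of $A$, and $\Diag w$ for the diagonal matrix built from $w$. The errors of the sample variances and the sample correlation matrix are given by
\[
h=\dg\Theta-\one,\qquad E=\Diag h,\qquad D=I+E,\qquad \widehat R=D^{-1/2}\Theta D^{-1/2}.
\]
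The matrix $D$ is invertible with probability tending to one. The eigenvalues of $R$ and $\widehat R$, in decreasing order, are $\alpha_l$ and $\lambda_l$. The symbols $\|\cdot\|$, $\|\cdot\|_F$ and $\circ$ denote the spectral norm, the Frobenius norm and the Hadamard product. Constants $C$ do not depend on $n$.

\begin{assumption}\label{a1}
The $x_{ij}$ are i.i.d.\ from a fixed law with $\E x_{11}=0$, $\E|x_{11}|^2=1$ and $\E|x_{11}|^4<\infty$. Either $X$ and $G$ are real, and we set $\alpha_x=1$, or $\E x_{11}^2=0$, and we set $\alpha_x=0$. Put $\beta_x=\E|x_{11}|^4-\alpha_x-2$.
\end{assumption}

\begin{assumption}\label{a2}
The dimensions satisfy $p+p'\le Cn$.
\end{assumption}

In the real case, Hermitian matrices and eigenvectors are understood to be real.

\subsection{Spectral sums and isolated spikes}

The spectral sums of interest are $L_n(f)=\sum_{l=1}^pf(\lambda_l)$.

\begin{assumption}\label{a3}
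The test functions $f_1,\dots,f_r$ are real and infinitely differentiable, and $r$ is fixed. They may depend on $n$, provided their supports lie in a fixed bounded interval and their derivatives of each order $k\ge0$ are bounded uniformly in $n$.
\end{assumption}

Residual sums are of this form. Suppose $\alpha_{M+1}\le C$ and $\alpha_M\to\infty$, where $M$ may depend on $n$. Lemma \ref{loc} shows that $\lambda_M\to\infty$ in probability, while $\lambda_{M+1}$ stays below a constant with probability tending to one. For smooth $g$ and a suitable fixed cutoff $\chi$, the sum $\sum_{l>M}g(\lambda_l)$ thus equals $L_n(g\chi)$ with probability tending to one. This includes $g=\log$ when the sample spectrum stays away from zero.

Conditions on $R$ are needed only for those spikes that are to be followed individually.

\begin{assumption}\label{a4}
The family $\mathfrak I$ consists of a fixed number, possibly zero, of index sets $\cI\subset\{1,\dots,p\}$. These may depend on $n$ but have fixed cardinalities. For each $\cI\in\mathfrak I$, the $\alpha_l$ with $l\in\cI$ share a value $\alpha_\cI\to\infty$, and $|\alpha_l/\alpha_\cI-1|\ge d$ for all $l\notin\cI$, with $d\in(0,1)$ fixed.
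\end{assumption}

Let the columns of $V_\cI$ be orthonormal eigenvectors spanning the eigenspace of $\alpha_\cI$, and let $U_\cI=\alpha_\cI^{-1/2}G^*V_\cI$. The center and relative errors of the sample spikes are
\[
\theta_\cI=\alpha_\cI\Big(1+\frac1n\sum_{l\notin\cI}\frac{\alpha_l}{\alpha_\cI-\alpha_l}\Big),\qquad
\gamma_\cI=\sqrt n\,(\lambda_l/\theta_\cI-1)_{l\in\cI}.
\]

\subsection{Deterministic centering}

For $\Im z>0$, the Mar\v{c}enko--Pastur equation
\begin{equation}\label{mp}
z=-\frac1m+\frac1n\tr\{R(I+mR)^{-1}\}
\end{equation}
has exactly one solution $m=m(z)$ in the upper half-plane. This solution is the Stieltjes transform of a probability measure on $[0,\infty)$ (Silverstein 1995). Set $m(\bar z)=\overline{m(z)}$ and $P=P(z)=(I+mR)^{-1}$. The whole of $R$ enters \eqref{mp}, so no division into spikes and bulk is required.

Without a gap there may be no contour around the bulk, and we use boundary values instead. If $\phi$ is analytic off the real axis and grows at most polynomially in $1/|\Im z|$ on bounded sets, define
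\[
\pr f\phi=\lim_{\eta\downarrow0}\frac1{2\pi i}\int f(x)\{\phi(x+i\eta)-\phi(x-i\eta)\}\,dx .
\]
Then $\pr f{(\lambda-z)^{-1}}=f(\lambda)$ and $\pr f{\phi'}=-\pr{f'}\phi$. The pairing acts entrywise on matrices, and $\pr{f\otimes g}{\cdot}$ denotes its application in two variables. The center of $L_n(f)$ is
\[
\mu_n(f)=\pr f{-z^{-1}\tr P+\nu_0}-\pr{f'}{\nu_1},
\]
where
\begin{align*}
\nu_0&=\frac{mm'}n\Big\{\alpha_x\frac{m'}{m^2}\tr(R^2P^3)+\beta_x\sum_k(G^*PG)_{kk}(G^*P^2G)_{kk}\Big\},\\
\nu_1&=\frac mn\sum_i\Big\{(1+\alpha_x)(RP)_{ii}^2+\beta_x\sum_k|G_{ik}|^2(PG)_{ik}(G^*P)_{ki}\Big\}.
\end{align*}
The kernel $\nu_0$ is the familiar bias of a covariance LSS. The kernel $\nu_1$ arises because $D$ and $\Theta$ are computed from the same sample.

\subsection{Linear and quadratic effects of standardization}

The coefficients of the expansion are
\begin{gather*}
a_f=\pr{f'}{\dg P},\qquad A_f=\pr{f'}{mG^*PG},\qquad H_f=A_f+G^*\Diag(a_f)G,\\
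B_f=-\tfrac12\pr{f'}{\mathcal B},\qquad
\mathcal B(z)=P\circ P^\top+\frac{m'}n\dg(RP^2)\dg(RP^2)^\top .
\end{gather*}
By Lemma \ref{det}, $\|a_f\|_\infty$, $\|A_f\|$ and $\|B_f\|$ are bounded uniformly in $R$. Integration by parts gives
\[
H_f=-\pr f{m'G^*\{P^2-\Diag\dg(RP^2)\}G}.
\]
The kernel here is the bulk contrast of Zhou and Yin (2026), multiplied by $m'$ and with $R$ replacing its bulk part.

The approximating law is built from two independent Gaussian objects. The first is a centered Gaussian Hermitian $p'\times p'$ matrix $W$ with the covariance of $\sqrt n(S-I)$. Thus $\Cov(\tr AW,\tr BW)=\cC(A,B)$ for Hermitian $A$ and $B$, where
\[
\cC(A,B)=(1+\alpha_x)\tr(AB)+\beta_x\sum_kA_{kk}B_{kk}.
\]
The Gaussian counterpart of $h$ is $\zeta=n^{-1/2}\dg(GWG^*)$, and we write $\Omega=\Cov(\zeta)$. The second is a centered Gaussian process $\cN$ with
\begin{equation}\label{covN}
\begin{gathered}
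\Cov\{\cN(f),\cN(g)\}=(1+\alpha_x)\pr{f'\otimes g'}{-\log(1-\Gamma)-\Gamma},\\
\Gamma(z_1,z_2)=n^{-1}m(z_1)m(z_2)\tr\{R^2P(z_1)P(z_2)\}.
\end{gathered}
\end{equation}
Lemma \ref{det} gives $|\Gamma|<1$. Formula \eqref{covN} defines a covariance because each term of $\sum_{k\ge2}\Gamma^k/k$ contributes a sum of squares when $f=g$. Finally, each statistic has its own scale
\[
\sigma_n^2(f)=1+n^{-1}\cC(H_f,H_f).
\]

\section{Joint sampling laws}

\subsection{Joint limit and stochastic expansion}

For random vectors of fixed dimension, $Y_n\approx_d Y_n'$ means that the bounded Lipschitz distance between their laws tends to zero. No convergence of the coefficients is then needed. We write $\eig A$ for the decreasingly ordered eigenvalues of $A$.

\begin{theorem}[Joint law under arbitrary correlation]\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold, and put
\[
\mathcal L(f)=\cN(f)+n^{-1/2}\tr(H_fW)+\zeta^\top B_f\zeta,\qquad
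\mathcal Z_\cI=U_\cI^*WU_\cI-\sqrt n\,V_\cI^*\Diag(\zeta)V_\cI .
\]
Then
\[
\bigg(\Big(\frac{L_n(f_\ell)-\mu_n(f_\ell)}{\sigma_n(f_\ell)}\Big)_{\ell\le r},\ (\gamma_\cI)_{\cI\in\mathfrak I}\bigg)
\approx_d
\bigg(\Big(\frac{\mathcal L(f_\ell)}{\sigma_n(f_\ell)}\Big)_{\ell\le r},\ (\eig\mathcal Z_\cI)_{\cI\in\mathfrak I}\bigg),
\]
and both sides are tight. With $\mathfrak I$ empty, this holds for every sequence of correlation matrices $R$.
\end{theorem}

The theorem rests on the following expansion, whose remainder is $o_p(1)$ even when $L_n(f)$ fluctuates on the scale $\sqrt n$.

\begin{theorem}[Expansion in the sample variances]\label{exp}
Under Assumptions \ref{a1}--\ref{a3}, for $f\in\{f_1,\dots,f_r\}$,
\begin{equation}\label{expL}
L_n(f)=\tr f(\Theta)+a_f^\top h+h^\top B_fh-\pr{f'}{\nu_1}+o_p(1).
\end{equation}
Under Assumptions \ref{a1}, \ref{a2} and \ref{a4}, for $\cI\in\mathfrak I$,
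\begin{equation}\label{expS}
\gamma_\cI=\sqrt n\,\eig\{U_\cI^*(S-I)U_\cI-V_\cI^*EV_\cI\}+o_p(1).
\end{equation}
\end{theorem}

Bounded spikes may be present in $R$, but their individual fluctuations are not described here. The theorems also do not treat sums of an unbounded function over a growing number of spikes.

\subsection{Factor strength and Gaussian limits}

Only the quadratic term of $\mathcal L(f)$ is non-Gaussian, and the strongest factor controls its variance.

\begin{corollary}\label{gauss}
Under Assumptions \ref{a1}--\ref{a3},
\begin{equation}\label{sizes}
\Var(\zeta^\top B_f\zeta)\le C\|R\|/n,\qquad \sigma_n^2(f)\le C\{1+\tr(R^2)/n\}.
\end{equation}
Let $v_n^2=\Var\cN(f)+n^{-1}\cC(H_f,H_f)$. If $\liminf v_n>0$ and $\|R\|=o(nv_n^2)$, then
\[
\frac{L_n(f)-\mu_n(f)-\tr(B_f\Omega)}{v_n}\xrightarrow{d}N(0,1).
\]
\end{corollary}

In particular, every nondegenerate LSS is asymptotically normal when $\|R\|=o(n)$. So is every LSS with $v_n\to\infty$, whatever $R$ may be.

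Now let $p\asymp n$, and divide by $\{\tr(R^2)/n\}^{1/2}$ as in Zhou and Yin (2026). By \eqref{sizes}, Theorem \ref{main} remains valid on this coarser scale. There the quadratic term has variance at most $C\|R\|/\tr(R^2)\le Cp^{-1/2}$, so simple spikes and residual sums are asymptotically jointly Gaussian. Their joint normality therefore extends to any number of spikes, with centers and covariances expressed through the full matrix $R$.

\section{Residual dispersion under pervasive factors}

The quadratic term matters when the linear effect of standardization cancels. Suppose that $M$ and $\delta\in(0,1)$ are fixed and
\begin{equation}\label{flat}
p/n\to c\in(0,\infty),\qquad \alpha_1,\dots,\alpha_M\asymp p,\qquad \alpha_{M+1}=\dots=\alpha_p=\delta .
\end{equation}
Zhou and Yin (2026) showed that $\sum_{l>M}\lambda_l^2$ then has fluctuations of order $\sqrt p$, under a nondegeneracy condition. With $q=p-M$, consider instead
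\[
T_n=\sum_{l>M}\{\lambda_l^2-2\delta(1+q/n)\lambda_l\},\qquad
J_n=\sum_{l>M}\lambda_l^2-\Big(\frac1q+\frac1n\Big)\Big(\sum_{l>M}\lambda_l\Big)^2 .
\]
The second statistic measures the dispersion of the residual eigenvalues, in the manner of John (1971), and does not require knowledge of $\delta$.

\begin{corollary}\label{disp}
Under Assumptions \ref{a1}--\ref{a2} and \eqref{flat}, there are bounded constants $k_n$ such that, jointly,
\begin{align*}
T_n+q\delta^2(1+q/n)-k_n&\approx_d\delta^2\big\{c\sqrt{2(1+\alpha_x)}\,Z+\|\zeta\|^2+n^{-1}(\one^\top\zeta)^2\big\},\\
J_n-k_n&\approx_d\delta^2\big\{c\sqrt{2(1+\alpha_x)}\,Z+\|\zeta\|^2-p^{-1}(\one^\top\zeta)^2\big\},
\end{align*}
where $Z$ is standard normal and independent of $W$. These relations also hold jointly with $\gamma_\cI\approx_d\eig\mathcal Z_\cI$ for spikes satisfying Assumption \ref{a4}.
\end{corollary}

Hence $J_n=O_p(1)$. Its law still depends on the factors, through the dispersion of the sample variances about their average.

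\begin{example}[Chi-square components]\label{ex}
\textit{One factor.} Take real Gaussian data with $R=(1-\rho)I+\rho\one\one^\top$ and fixed $\rho\in(0,1)$, so that $\delta=1-\rho$. Since $\Omega=2n^{-1}R\circ R$, we can write
\[
\zeta=(2/n)^{1/2}\{\rho Z_1\one+(1-\rho^2)^{1/2}g\},
\]
with independent $Z_1\sim N(0,1)$ and $g\sim N(0,I_p)$. For the leading right singular vector $u$ of $G$,
\[
\sqrt n\,\one^\top\zeta/p=p^{-1}\tr(G^*GW)=\rho\,u^\top Wu+o_p(1),
\]
so $u^\top Wu=\sqrt2Z_1+o_p(1)$. Corollary \ref{disp} gives
\[
\begin{pmatrix}\gamma_{\{1\}}\\ T_n+q\delta^2(1+q/n)-k_n\end{pmatrix}
\xrightarrow{d}
\begin{pmatrix}\sqrt2\,\delta Z_1\\ 2c\delta^2\{Z+(1+c)\rho^2Z_1^2+1-\rho^2\}\end{pmatrix}.
\]
The two limits are uncorrelated but dependent, and the second is not Gaussian. Because $\|R\|/n\to c\rho$ can be arbitrarily small, no condition $\|R\|\le\epsilon n$ guarantees asymptotic normality.

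\smallskip\noindent\textit{Two equal factors.} Let $R$ consist of two such blocks of size $p/2$. Applying the same representation to each block gives
\[
J_n-k_n\xrightarrow{d}c\delta^2\{2Z+\rho^2\chi_1^2+2(1-\rho^2)\},
\]
where $\chi_1^2$ is independent of $Z$. A normal reference law for the residual dispersion is therefore incorrect even with Gaussian data and a flat bulk.
\end{example}

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

Throughout, $z$ lies in a fixed bounded set and $\eta=|\Im z|>0$. We write $A\lesssim B$ if $|A|\le C\eta^{-C}B$. With two spectral parameters, $\eta$ is the smaller of the two values. We write $Y=O_s(a_n)$ if $\|Y(z)\|_{L^s}\lesssim a_n$, for $s=1,2,4$. We write $Y=o_s(a_n)$ if in addition $\|Y(z)\|_{L^s}/a_n\to0$ for each fixed $z$. The symbol $\omega(L)$ denotes a quantity, independent of $n$, that tends to zero as $L\to\infty$.

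Let $\tilde f(x+iy)=\chi_0(y)\sum_{k\le N}f^{(k)}(x)(iy)^k/k!$, where $\chi_0$ is an even cutoff equal to one near zero. For $N$ large, Green's theorem gives the Helffer--Sj\"ostrand formula
\[
\pr f\phi=\frac1\pi\int\bar\partial\tilde f(z)\,\phi(z)\,dx\,dy,\qquad |\bar\partial\tilde f|\le C_N\eta^N .
\]
By dominated convergence, pairing with $f$ or $f'$ turns $O_s(a_n)$ and $o_s(a_n)$ into $O(a_n)$ and $o(a_n)$ in $L^s$.

\section{Moment bounds and truncation}

For a vector $x$ with i.i.d.\ standardized entries, direct expansion gives
\begin{multline}\label{qf2}
\E(x^*Ax-\tr A)(x^*Bx-\tr B)=\tr AB+|\E x_{11}^2|^2\tr AB^\top\\
+(\E|x_{11}|^4-|\E x_{11}^2|^2-2)\sum_kA_{kk}B_{kk}.
\end{multline}
In particular, $\Var(x^*Ax)\le C\|A\|_F^2$ and $\E|u^*x|^4\le C\|u\|^4$. Lemma 2.7 of Bai and Silverstein (1998) gives
\begin{equation}\label{qf4}
\E|x^*Ax-\tr A|^4\le C\{(\E|x_{11}|^4)^2\|A\|_F^4+\E|x_{11}|^8\tr(AA^*)^2\}.
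\end{equation}

\begin{lemma}\label{ui}
Allow the entry law to depend on $n$, with $|x_{11}|^4$ uniformly integrable. The variables $|x^*Ax-\tr A|^2$, over all dimensions and all $\|A\|_F\le1$, are uniformly integrable. Moreover $\|h\|^2$ is uniformly integrable and $\|E\|=o_p(1)$. For each $L$ there is a decomposition
\begin{equation}\label{split}
h=h'+h'',\qquad \|h'\|_\infty\le Ln^{-1/2},\qquad \|h'\|\le\|h\|,\qquad \E\|h''\|^2\le\omega(L).
\end{equation}
\end{lemma}

\begin{proof}
Truncate the entries at $L$ and recenter them. The resulting centered quadratic form has $L^4$ norm at most $C_L$ by \eqref{qf4}. Treating diagonal and off-diagonal terms separately shows that it differs from the original form by at most $C\|x_{11}1_{\{|x_{11}|>L\}}\|_{L^4}\le\omega(L)$ in $L^2$. This proves the first claim.

Each $\sqrt n\,h_i$ is such a form in all the entries of $X$. Hence the $nh_i^2$, and so also $\|h\|^2$, are uniformly integrable. For $\epsilon>0$,
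\[
\Pr(\|E\|>\epsilon)\le(n\epsilon^2)^{-1}\sum_i\E[nh_i^2;\ nh_i^2>n\epsilon^2]\to0 .
\]
Finally, take $h_i'=h_i1_{\{\sqrt n|h_i|\le L\}}$.
\end{proof}

\begin{lemma}\label{loc}
For any sequence $\alpha\to\infty$, uniformly in $l$,
\[
\lambda_l^{1/2}=\{1+o_p(1)\}\alpha_l^{1/2}+O_p(\alpha^{1/4}).
\]
With probability tending to one, $\lambda_l\le C\alpha_l$ for all $l$.
\end{lemma}

\begin{proof}
Yin, Bai and Krishnaiah (1988) proved that an $\lceil an\rceil\times n$ matrix with centered i.i.d.\ entries of variance $s^2$ and finite fourth moment has norm $\{s(1+\sqrt a)+o_p(1)\}\sqrt n$. Since $\lambda_l\le\|D^{-1}\|\|S\|\alpha_l$, the second claim follows.

Let $\Pi$ be the spectral projector of $G^*G$ for eigenvalues above $\sqrt\alpha$. Its rank is at most $p/\sqrt\alpha=o(n)$. We claim that $\|\Pi(S-I)\Pi\|=o_p(1)$. For bounded entries, $|u^*x_j|^2$ is subexponential uniformly in unit $u$. The claim then follows from Bernstein's inequality and a $1/4$-net with $e^{o(n)}$ points. In general, truncate at $L$ and recenter. By the norm bound just quoted, this changes $X/\sqrt n$ by at most $\omega(L)+o_p(1)$, and it changes the variance by $\omega(L)$. Letting $L\to\infty$ proves the claim.

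The singular values of $G\Pi X/\sqrt n$ are therefore those of $G\Pi$ times $1+o_p(1)$. It remains to use $\|G(I-\Pi)\|\le\alpha^{1/4}$ and $\|E\|=o_p(1)$.
\end{proof}

Choose $\iota_n\to0$ with $\iota_n\ge n^{-1/8}$ so slowly that $\iota_n^{-4}\E[|x_{11}|^4;|x_{11}|>\iota_n\sqrt n]\to0$. Let $\breve X$ be obtained by truncating the entries at $\iota_n\sqrt n$ and standardizing them. With probability tending to one,
\[
X=s_n\breve X+u_n\one\one^\top,\qquad s_n=1+o(n^{-1}),\qquad u_n=o(n^{-3/2}).
\]
Thus $\|S-\breve S\|=o_p(n^{-1})$, and so $\|h-\breve h\|_\infty=o_p(n^{-1})$. The rank-one matrix $u_nG\one\one^\top/\sqrt n$ has norm at most $|u_n|\sqrt{pp'}=o(n^{-1/2})$.

Consider the singular values of $GX/\sqrt n$ and of $D^{-1/2}GX/\sqrt n$. By Mirsky's inequality, truncation changes them by factors $1+o_p(n^{-1})$ and by additive errors of total absolute size $o_p(n^{-1/2})$. The function $s\mapsto f(s^2)$ is Lipschitz with bounded support. Together with Lemma \ref{loc}, this shows that every random term in \eqref{expL} and \eqref{expS} changes by $o_p(1)$.

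From now on $X$ denotes the truncated matrix. Lemmas \ref{ui} and \ref{loc} remain valid for it. By Bai and Silverstein (2004, (1.9a)), applied after adding rows if necessary, there is a constant $C_0$ with
\begin{equation}\label{norm}
\Pr(\|S\|>C_0)=O(n^{-k})\quad\text{for every }k.
\end{equation}
Since $\|S\|\le Cn^2$, all moments of $\|S\|$, and hence of $\|x_j\|^2/n$, are bounded.

Let $\cC_n(A,B)$ be the form \eqref{qf2} for the truncated law. Then $\cC_n(A,B)-\cC(A,B)=o(1)\|A\|_F\|B\|_F$, provided in the real case that $A$ is symmetric. If $|x_{11}|$ was not constant before truncation, then $\cC(H,H)\asymp\|H\|_F^2$ for Hermitian $H$. If it was constant, truncation has no effect and the diagonals of $S-I$ and $W$ vanish. The same equivalence then holds after deleting the diagonal of $H$. In both cases, uniformly in Hermitian $H$,
\begin{equation}\label{forms}
\cC_n(H,H)=\{1+o(1)\}\cC(H,H).
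\end{equation}

\section{Resolvents without a norm bound}\label{res}

In this section the only condition on $G$ is that $t:=n^{-1}\tr R\le C$, so the results also apply to $G/\sqrt{\alpha_\cI}$. Put $r_j=y_j/\sqrt n$ and $Q=(\Theta-z)^{-1}$. Subscripts $j$ and $jk$ on $S$, $\Theta$ and $Q$ indicate deleted observations. Let $\E_j$ and $\Var_j$ act on $x_j$ alone, and let $\cF_j=\sigma(x_1,\dots,x_j)$. Define
\begin{gather*}
\tau_j=n^{-1}\tr RQ_j,\qquad \varepsilon_j=r_j^*Q_jr_j-\tau_j,\qquad
b_j=(1+r_j^*Q_jr_j)^{-1},\qquad \bar b_j=(1+\tau_j)^{-1},\\
\hat b=\E b_1,\qquad b=-zm,\qquad \widehat T=(\hat bR-z)^{-1},\qquad T=(bR-z)^{-1}=-P/z .
\end{gather*}
The quantities $b_j$, $\bar b_j$, $\hat b$, $b$ and $(1+\E\tau_j)^{-1}$ have modulus at most $|z|/\eta$. We repeatedly use
\[
Q-Q_j=-b_jQ_jr_jr_j^*Q_j,\qquad r_j^*Q=b_jr_j^*Q_j,\qquad b_j=\bar b_j-\bar b_jb_j\varepsilon_j .
\]
Let $K=(I+R)^{1/2}$, so that $\|K^{-1}G\|\le1$, and write $|A|_K=\|K^{-1}AK^{-1}\|_F$. Put
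\[
\kappa_j=\max\{1,\|K(I+\Theta_j)^{-1}K\|\},
\]
and define $\kappa_{jk}\ge\kappa_j$ in the same way. Note that $\kappa_j$ is independent of $x_j$.

The next lemma replaces the usual bound on $\|R\|$. It uses the fact that lower tails of sample covariances are exponentially small under fourth moments; see Oliveira (2016).

\begin{lemma}\label{dom}
Every moment of $\kappa_{jk}$ is bounded. The norms of $KQK$, $KQ_jK$ and $KQ_j^2K$ are $\lesssim\kappa_j$, and $\|KQ_{jk}K\|\lesssim\kappa_{jk}$.
\end{lemma}

\begin{proof}
For a unit vector $u$, the variable $Y=|u^*x_1|^2$ has mean one and bounded second moment. The bound $e^{-sY}\le1-sY+s^2Y^2/2$ and Markov's inequality give $\Pr(u^*S_{jk}u\le1/2)\le Ce^{-c_0n}$ for some $c_0>0$.

Let $\Pi$ be the spectral projector of $G^*G$ for eigenvalues above $L$. Its rank is at most $tn/L$. For a large fixed $L$, the unit sphere of its range has a $(5\sqrt{C_0})^{-1}$-net with at most $e^{c_0n/2}$ points. By a union bound and \eqref{norm}, outside an event whose probability is smaller than any power of $1/n$, we have $\|S\|\le C_0$ and $\|S_{jk}^{1/2}u\|\ge\|u\|/2$ on the range of $\Pi$.

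In that case any $v$, with $u=G^*v$, satisfies
\[
\|(I-\Pi)u\|\le\sqrt L\|v\|,\qquad \|\Pi u\|\le2\|S_{jk}^{1/2}u\|+2\sqrt{C_0L}\|v\| .
\]
Hence $I+R\le C(I+\Theta_{jk})$, which gives $\kappa_{jk}\le C$. On the exceptional event $\kappa_{jk}\le1+tn$, so all moments are bounded. The resolvent bounds follow from $\Theta\ge\Theta_j$ and $\sup_{x\ge0}(1+x)/|x-z|\lesssim1$.
\end{proof}

\begin{lemma}\label{det}
The quantities $1/b$, $1/\hat b$, $\|KTK\|$, $\|K\widehat TK\|$, $\|\mathcal B\|$ and $(1-|\Gamma|)^{-1}$ are $\lesssim1$, and $|\Gamma|<1$. Also $1-\Gamma(z,z)=m^2/m'$.

Suppose that $\Im z>0$, $\Im\tilde m>0$, $|\tilde m|\le1/\eta$, and that $\tilde m$ solves \eqref{mp} with $z+\vartheta$ in place of $z$. Then $|\tilde m-m(z)|\le4|\vartheta|/\eta^2$, and $\tilde m=m(z+\vartheta)$ if $|\vartheta|\le\eta/2$.
\end{lemma}

\begin{proof}
Take $\Im z>0$. Since $\Im b\le0$ and $\Im\hat b\le0$, both $T$ and $\widehat T$ have norm at most $1/\eta$. Equation \eqref{mp} reads $1/b=1+n^{-1}\tr RT$, so $1/b\lesssim1$. By Jensen's inequality,
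\[
\Im(-\hat b/z)\ge\eta\,\E|b_1/z|^2\ge\eta|z|^{-2}(1+t/\eta)^{-2},
\]
so $1/\hat b\lesssim1$. The identity $bRT=I+zT$ now bounds $KTK$, and the same argument bounds $K\widehat TK$. The bound on $\mathcal B$ follows from Schur's inequality $\|P\circ P^\top\|\le\|P\|^2$ and $\|RP^2\|\lesssim1$.

Taking imaginary parts in \eqref{mp} gives $1-\Gamma(z,\bar z)=\eta|m|^2/\Im m\ge\eta|m|$. The Cauchy--Schwarz inequality gives $|\Gamma(z_1,z_2)|^2\le\Gamma(z_1,\bar z_1)\Gamma(z_2,\bar z_2)$. Differentiating \eqref{mp} gives the formula for $\Gamma(z,z)$.

If $|\vartheta|\le\eta/2$, the last assertions follow from uniqueness in \eqref{mp} and $|m'(w)|\le(\Im w)^{-2}$. Otherwise use $|\tilde m-m|\le2/\eta$.
\end{proof}

Estimates of the next type are known for bounded population norms; see Chouard (2022) and Stark and D\"ornemann (2026). We need them with the weight $K$.

\begin{lemma}\label{one}
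If $A$ does not depend on $x_j$, then
\begin{equation}\label{varj}
\Var_j\tr(AQ)\lesssim\kappa_j^6|A|_K^2/n^2 .
\end{equation}
The same holds with one further observation deleted throughout. For deterministic $A$,
\begin{equation}\label{iso}
\tr A(Q-T)=O_2(|A|_K/\sqrt n),\qquad \tr A(Q_j-T)=O_2(|A|_K/\sqrt n).
\end{equation}
Moreover $b_j-\hat b=O_2(\sqrt{t/n})$ and $|\hat b-b|+\|K(\widehat T-T)K\|\lesssim1/n$.
\end{lemma}

\begin{proof}
Let $\phi=r_j^*Q_jAQ_jr_j$, so that $\tr A(Q-Q_j)=-b_j\phi$. Since $\|G^*Q_jAQ_jG\|_F\lesssim\kappa_j^2|A|_K$ and $\|G^*Q_jG\|_F^2\lesssim\kappa_j^2tn$,
\[
\Var_j\phi\lesssim\kappa_j^4|A|_K^2/n^2,\qquad \E_j\phi\lesssim\kappa_j^2|A|_K/\sqrt n,\qquad \E_j|\varepsilon_j|^2\lesssim\kappa_j^2t/n .
\]
The identity $b_j\phi-\bar b_j\E_j\phi=b_j(\phi-\E_j\phi)-\bar b_jb_j\varepsilon_j\E_j\phi$ gives \eqref{varj}. We also obtain $\tr A(Q-Q_j)=O_2(|A|_K/\sqrt n)$.

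By the Efron--Stein inequality, $\tr AQ$ and $\tr AQ_j$ have variances $\lesssim|A|_K^2/n$. As $|R|_K^2\le tn$, it follows that $\Var\tau_j\lesssim t/n^2$. Comparing $b_j$ with $(1+\E\tau_j)^{-1}$ then gives $b_j-\hat b=O_2(\sqrt{t/n})$.

For the mean, the identity $Q-\widehat T=\widehat T(\hat bR-\Theta)Q$ yields
\begin{equation}\label{bias}
\E\tr A(Q-\widehat T)=-\E\{(b_1-\hat b)\,y_1^*Q_1A\widehat Ty_1\}+\hat b\,\E\tr\{A\widehat TR(Q-Q_1)\}.
\end{equation}
Here $|A\widehat TR|_K\lesssim|A|_K$ and $\Var(y_1^*Q_1A\widehat Ty_1)\lesssim|A|_K^2$. Both terms are therefore $\lesssim|A|_K/\sqrt n$. In particular $\hat e:=\E\tr(Q-\widehat T)\lesssim1$.

Taking traces in $\Theta Q=I+zQ$ and $\hat bR\widehat T=I+z\widehat T$ gives
\begin{equation}\label{traces}
z\,\E\tr Q=n(1-\hat b)-p,\qquad z\tr\widehat T=\hat b\tr R\widehat T-p .
\end{equation}
Subtracting shows that $\hat m=-\hat b/z$ solves \eqref{mp} at $z+\vartheta$, where $\vartheta=z^2\hat e/(n\hat b)$. Lemma \ref{det} gives $\hat b-b\lesssim1/n$. Since $\widehat T-T=(b-\hat b)\widehat TRT$, the remaining claims follow.
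\end{proof}

\begin{lemma}\label{two}
Let $\tilde X$ share its first $k$ columns with $X$, its other columns being independent copies. Tildes denote quantities computed from $\tilde X$ at a parameter $\tilde z$. For deterministic $A,B$ with $\|K^{-1}AK^{-1}\|\lesssim1$ and $\|K^{-1}BK^{-1}\|\lesssim1$, put
\[
F(A,B)=n^{-1}\tr(QA\tilde QB),\qquad F_0(A,B)=n^{-1}\tr(TA\tilde TB).
\]
With $s=k/n$, uniformly in $k$,
\[
F(A,B)=F_0(A,B)+\frac{s\,b\tilde b\,F_0(A,R)F_0(R,B)}{1-s\Gamma(z,\tilde z)}+O_2(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Deleting column $j$ changes $KQK$ by a rank-one matrix of norm $\lesssim\kappa_j$, and similarly for $K\tilde QK$. It therefore changes $F$ by $\lesssim\kappa_j\tilde\kappa_j/n$. The Efron--Stein inequality gives $\Var F\lesssim1/n$.

From $Q=T+T(bR-\Theta)Q$,
\[
F(A,B)=\frac1n\tr(TA\tilde QB)+\frac bn\tr(TRQA\tilde QB)-\frac1n\sum_jb_j\,r_j^*Q_jA\tilde QBTr_j .
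\]
The first term has mean $F_0(A,B)+O_1(1/n)$ by \eqref{iso}. For $j>k$, the matrix $\tilde Q$ is independent of $x_j$. Since $b_j-b=O_2(n^{-1/2})$, the mean of the $j$th summand equals that of the second term up to $O_1(n^{-1/2})$.

For $j\le k$, the same is true after replacing $\tilde Q$ by $\tilde Q_j$. The part of the summand removed by this replacement is
\[
-b_j\tilde b_j\,(r_j^*Q_jA\tilde Q_jr_j)(r_j^*\tilde Q_jBTr_j).
\]
The two quadratic forms equal $\E F(A,R)$ and $F_0(R,B)$ up to $O_2(n^{-1/2})$. Hence
\[
\E F(A,B)=F_0(A,B)+s\,b\tilde b\,\E F(A,R)\,F_0(R,B)+O_1(n^{-1/2}).
\]
Solve this first for $B=R$, using $b\tilde bF_0(R,R)=\Gamma$ and Lemma \ref{det}, and then substitute.
\end{proof}

\section{Mean and fluctuation before standardization}

The truncation and \eqref{qf4} show that $\varepsilon_j^2$ and $(\partial_z\varepsilon_j)^2$ are $o_2(n^{-1/2})$. The variable $\bar b_j-b$ is bounded, independent of $x_j$ and $o_2(1)$. Consequently $(\bar b_j-b)\varepsilon_j=o_2(n^{-1/2})$.

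\begin{lemma}\label{mean}
We have $\E\tr f(\Theta)=\pr f{-z^{-1}\tr P+\nu_0}+o(1)$.
\end{lemma}

\begin{proof}
Use \eqref{bias} with $A=I$. From $b_1=\bar b_1-\bar b_1^2\varepsilon_1+\bar b_1^2b_1\varepsilon_1^2$ and $\Var\bar b_1\lesssim n^{-2}$, we get $b_1-\hat b=-b^2\varepsilon_1+o_2(n^{-1/2})$. The variable $y_1^*Q_1\widehat Ty_1$ has standard deviation $\lesssim\sqrt n$. Thus
\[
\hat e=\frac{b^2}n\E\,\cC(G^*Q_1G,\,G^*Q_1TG)-\frac{b^2}n\E\tr(Q_1RQ_1TR)+o_1(1).
\]
Lemma \ref{two}, with $s=1$ and $\tilde z=z$, gives
\[
n^{-1}\tr(Q_1RQ_1TR)=\frac{m'}{nm^2}\tr(R^2T^3)+O_2(n^{-1/2}).
\]
Applying \eqref{iso} to the diagonal entries in $\cC$, we find $m'z^2\hat e/b=\nu_0+o_1(1)$.

By \eqref{traces} and $z\tr T=n(1-b)-p$, we have $\E\tr(Q-T)=n(\hat m-m)$. By Lemma \ref{det}, this is $nm'\vartheta+o_1(1)=\nu_0+o_1(1)$. Pairing with $f$ completes the proof.
\end{proof}

\begin{lemma}\label{clt}
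Take finitely many functions $f$ as in Assumption \ref{a3} and finitely many deterministic Hermitian matrices $H$ with $\cC(H,H)\le C$. Jointly over these,
\[
\big(\tr f(\Theta)-\E\tr f(\Theta),\ \sqrt n\tr H(S-I)\big)\approx_d\big(\cN(f)+n^{-1/2}\tr A_fW,\ \tr HW\big).
\]
\end{lemma}

\begin{proof}
The Gaussian covariances are bounded. By passing to subsequences and using the Cram\'er--Wold device, it suffices to treat the sum of the two components for one $f$ and one $H$. By the discussion before \eqref{forms}, we may assume $\|H\|_F\le C$.

We have
\[
\tr(Q-Q_j)=-b_j\partial_z(\tau_j+\varepsilon_j)=-\bar b_j\partial_z\tau_j-\partial_z(\bar b_j\varepsilon_j)+o_2(n^{-1/2}).
\]
Apply $\E(\cdot|\cF_j)-\E(\cdot|\cF_{j-1})$, which removes the first term, and sum over $j$. Pair with $f$, integrate by parts, and replace $\bar b_j$ by $b$. The errors are orthogonal in $j$, so
\begin{gather*}
\tr f(\Theta)-\E\tr f(\Theta)=\frac1n\sum_j(x_j^*A_jx_j-\tr A_j)+o_p(1),\\
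A_j=\pr{f'}{b\,\E(G^*Q_jG|\cF_{j-1})}.
\end{gather*}
The sum of the two components is thus, up to $o_p(1)$, a martingale with increments $n^{-1/2}(x_j^*M_jx_j-\tr M_j)$, where $M_j=H+n^{-1/2}A_j$. All moments of $\|M_j\|_F$ are bounded, so Lemma \ref{ui} gives the Lindeberg condition.

The conditional variance is $n^{-1}\sum_j\cC(M_j,M_j)+o_p(1)$. Put $A_j^\circ=A_j-A_f$ and $M_0=H+n^{-1/2}A_f$. By \eqref{iso}, $\tr(BA_j^\circ)$ has $L^2$ norm at most $C\|B\|_F/\sqrt n$ for deterministic $B$. This disposes of the cross terms and of the diagonal entries of $A_j^\circ$. Uniformly in $j$, in $L^1$,
\[
\cC(M_j,M_j)=\cC(M_0,M_0)+(1+\alpha_x)\,n^{-1}(\tr A_j^2-\tr A_f^2)+o(1).
\]
Here $n^{-1}\tr A_f^2=\pr{f'\otimes f'}\Gamma$. In Lemma \ref{two} with $k=j-1$, the two resolvents are independent given $\cF_{j-1}$. Taking $A=B=R$ there and conditioning on $\cF_{j-1}$ gives
\[
n^{-1}\tr A_j^2=\Big\langle f'\otimes f',\ \frac\Gamma{1-(j-1)\Gamma/n}\Big\rangle+o(1)\quad\text{in }L^1.
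\]
Average over $j$ and use $\int_0^1\Gamma(1-s\Gamma)^{-1}ds=-\log(1-\Gamma)$. The conditional variance becomes $\cC(M_0,M_0)+\Var\cN(f)+o_p(1)$, and the martingale central limit theorem applies.
\end{proof}

\section{Expansion of the spectral sums}

Write $E=n^{-1}\sum_j\xi_j$, where $\xi_j$ is diagonal with entries $\xi_{ij}=|y_{ij}|^2-1$. The $\xi_{ij}^2$ are uniformly integrable by Lemma \ref{ui}. Let $e_i$ be the coordinate vectors and $g_i=G^*e_i$.

We use the following inequality. If $w_1,\dots,w_n$ are square integrable and $\E_jw_j=0$, then
\begin{equation}\label{orth}
\E\Big|\sum_jw_j\Big|^2\le\sum_{j,k}\E\Var_kw_j .
\end{equation}
Indeed, the operators $1-\E_j$ are commuting orthogonal projections. Hence $\E w_j\overline{w_k}=\E\{(1-\E_k)w_j\,\overline{(1-\E_j)w_k}\}$, and \eqref{orth} follows from the Cauchy--Schwarz inequality.

\begin{lemma}\label{lin}
We have $z\tr\{(Q-T)E\}=\nu_1+o_1(1)$.
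\end{lemma}

\begin{proof}
With $\psi_j=r_j^*Q_j\xi_jQ_jr_j$,
\[
\tr\{(Q-T)E\}=\frac1n\sum_j\tr\{(Q_j-T)\xi_j\}-\frac1n\sum_jb_j\psi_j .
\]
Let $w_j=\tr\{(Q_j-T)\xi_j\}$, and note that $\E\|\xi_j\|_F^2\le Cn$. Then $\E_jw_j=0$, and \eqref{iso} gives $\E|w_j|^2\lesssim1$. For $k\ne j$, \eqref{varj} gives $\E\Var_kw_j\lesssim1/n$. By \eqref{orth}, the first average is $O_2(n^{-1/2})$.

Define $\psi_j^L$ by replacing each $\xi_{ij}$ by $\xi_{ij}1_{\{|\xi_{ij}|\le L\}}$. The variables $e_i^\top Q_jy_j$ and $y_j^*Q_je_i$ are $O_4(1)$, so H\"older's inequality gives $\psi_j-\psi_j^L=O_1(\omega(L))$. Also $\psi_j^L=O_2(L)$, whence $(b_j-b)\psi_j^L=O_1(Ln^{-1/2})$.

For $k\ne j$, the forms $r_k^*Q_{jk}r_j$ and $r_j^*Q_{jk}r_k$ are $O_4(n^{-1/2})$. The vectors $Q_{jk}r_k$, $Q_{jk}r_j$ and $Q_jr_j$ have all moments $\lesssim1$, at $z$ and at $\bar z$. Replacing $Q_j$ by $Q_{jk}$ therefore changes $\psi_j^L$ by $O_2(Ln^{-1/2})$. Applying \eqref{orth} to $(1-\E_j)\psi_j^L$ now gives
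\[
\frac1n\sum_jb_j\psi_j=\frac bn\sum_j\E_j\psi_j+O_1\{\omega(L)+Ln^{-1/2}\}.
\]
Finally,
\[
\E_j\psi_j=\frac1n\sum_i\cC_n(g_ig_i^*,\ G^*Q_je_ie_i^\top Q_jG).
\]
After replacing $\cC_n$ by $\cC$, the $i$th summand is
\[
(1+\alpha_x)(RQ_j)_{ii}(Q_jR)_{ii}+\beta_x\sum_k|G_{ik}|^2(Q_jG)_{ik}(G^*Q_j)_{ki}.
\]
Each matrix entry here is $\tr AQ_j$ for some $A$ with $|A|_K\le1$, and $\sum_k|G_{ik}|^2=1$. By \eqref{iso}, we may replace $Q_j$ by $T=-P/z$ at a cost $O_1(n^{-1/2})$. Since $-b/z=m$, taking $L=n^{1/4}$ proves the lemma.
\end{proof}

\begin{lemma}\label{quad}
We have $z^2\tr(QEQE)=h^\top\mathcal Bh+o_1(1)$.
\end{lemma}

\begin{proof}
Put $\mathcal Y=z^2Q\circ Q^\top-\mathcal B$. Then $\|\mathcal Y\|\lesssim1$, and we must bound $h^\top\mathcal Yh$. Fix $z$, and let constants in this proof depend on it. We first show that
\begin{equation}\label{cut}
\Lambda_n:=\sup_{a\in[-1,1]^p}n^{-1}|a^\top\mathcal Ya|\to0\quad\text{in probability}.
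\end{equation}
For $A=\Diag a$, let $\Phi=\tr(QAQA)=a^\top(Q\circ Q^\top)a$. Lemma \ref{two}, with $s=1$ and $\tilde z=z$, gives $z^2\E\Phi=a^\top\mathcal Ba+O(\sqrt n)$ uniformly in $a$. Since $Q-Q_j$ has rank at most one,
\[
\Phi-\tr(Q_jAQ_jA)=2\tr\{(Q-Q_j)AQ_jA\}+[\tr\{(Q-Q_j)A\}]^2 .
\]
Both traces are bounded by a constant. By \eqref{varj}, it follows that $\Var_j\Phi\le C\kappa_j^6/n$.

The Doob martingale of $\Phi$ therefore has increments bounded by a constant $C_1$. Its total conditional variance is at most
\[
\Xi=\frac Cn\sum_j\E(\kappa_j^6|\cF_{j-1}).
\]
This variable has bounded mean and does not depend on $a$. Freedman (1975, Theorem 1.6) proved that a real martingale with increments bounded by one reaches $x$, with conditional variance at most $v$, with probability at most $\{v/(x+v)\}^{x+v}e^x\le(ev/x)^x$. Apply this to the real and imaginary parts, with both signs. For fixed $\epsilon,v>0$,
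\[
\Pr(|\Phi-\E\Phi|>2\epsilon n,\ \Xi\le v)\le4\Big(\frac{ev}{C_1\epsilon n}\Big)^{\epsilon n/C_1}.
\]
The bound has order $e^{-c'n\log n}$ for some $c'>0$. It survives a union over an $\epsilon$-net of $[-1,1]^p$ in the supremum norm, which needs at most $(3/\epsilon)^p$ points for $\epsilon<1$. The function $n^{-1}a^\top\mathcal Ya$ has a bounded Lipschitz constant in that norm. Letting $n\to\infty$, then $v\to\infty$ and $\epsilon\to0$, proves \eqref{cut}.

By \eqref{split}, $|h^\top\mathcal Yh|\le L^2\Lambda_n+2\|\mathcal Y\|\|h\|\|h''\|$. Since $\Lambda_n$ is bounded, $\limsup\E|h^\top\mathcal Yh|\le C\omega(L)$ for every $L$. The required bound $h^\top\mathcal Yh=O_1(1)$ follows from $\|\mathcal Y\|\lesssim1$.
\end{proof}

\begin{proof}[Proof of \eqref{expL}]
Work on the event $\|E\|\le1/2$, and put
\[
Q_D=(\Theta-zD)^{-1}=D^{-1/2}(\widehat R-z)^{-1}D^{-1/2}.
\]
Then $\|Q_D\|\le2/\eta$ and $Q_D=Q+zQEQ_D$. Iterating this identity in $\tr(\widehat R-z)^{-1}=\tr(DQ_D)$ gives
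\[
\tr(\widehat R-z)^{-1}=\tr Q+\partial_z\Big\{z\tr QE+\frac{z^2}2\tr QEQE\Big\}+\mathcal R,\qquad \mathcal R\lesssim\|E\|\|h\|^2 .
\]
By Lemma \ref{ui}, $\pr f{\mathcal R}=o_p(1)$. Pair with $f$ and integrate by parts. Since $z\tr TE=-(\dg P)^\top h$, Lemmas \ref{lin} and \ref{quad} give \eqref{expL}.
\end{proof}

\section{Expansion of the spikes}

We prove \eqref{expS} for one set $\cI$, and drop it from the subscripts. Divide $G$ by $\sqrt{\alpha_\cI}$, and divide $R$, $\Theta$, $\widehat R$, their eigenvalues and $\theta$ by $\alpha_\cI$. The quantities $h$, $E$ and $D$ keep their original meaning. All notation of Section \ref{res} now refers to the rescaled model. Thus
\[
t\to0,\qquad RV=V,\qquad G^*V=U,\qquad TV=(b-z)^{-1}V,\qquad b-1\lesssim t .
\]
Below, $v$ and $\tilde v$ are columns of $V$.

\medskip\noindent\textit{Step 1: the resolvent on the eigenspace.} We show that
\begin{equation}\label{s1}
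V^*QV=(b-z)^{-1}I-(1-z)^{-2}U^*(S-I)U+o_2(n^{-1/2}).
\end{equation}
Take $A=\tilde vv^*$ in \eqref{bias}. The first term is $\lesssim\sqrt{t/n}$. The second equals
\[
-\hat b\,\E\{b_1(v^*\widehat TRQ_1r_1)(r_1^*Q_1\tilde v)\}\lesssim1/n .
\]
Hence $\E v^*(Q-T)\tilde v=o_1(n^{-1/2})$.

Next let $\Phi=v^*Q\tilde v+b\,v^*T\Theta T\tilde v$. Deleting observation $j$ changes $\Phi$ by
\[
n^{-1}\{b_j(v^*Q_jy_j)(y_j^*Q_j\tilde v)-b\,(v^*Ty_j)(y_j^*T\tilde v)\}.
\]
Summing the squares in \eqref{iso} over coordinates gives
\[
\E\|G^*(Q_j-T)v\|^2\lesssim n^{-1}\|K^{-1}G\|_F^2\le t .
\]
This norm is also $\lesssim\kappa_j$, so all its moments tend to zero. Conditioning on the other observations shows that replacing $Q_j$ by $T$ inside the braces costs $o_2(1)$.

Replacing $b_j$ by $b$ then costs $o_2(1)$ as well. Indeed, $b_j-b$ is bounded and tends to zero in probability, while $|u^*x_j|^4$ is uniformly integrable over unit vectors $u$. The Efron--Stein inequality gives $\Phi-\E\Phi=o_2(n^{-1/2})$. This proves \eqref{s1}, because $U^*(S-I)U=O_2(n^{-1/2})$.

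\medskip\noindent\textit{Step 2: the effect of standardization.} Let $w=(Q-T)v$. By \eqref{iso}, $v^*Qv=(1-z)^{-1}+o_2(1)$. Expanding $\|w\|^2$ and using $\|Qv\|^2=\Im(v^*Qv)/\Im z$ gives $\|w\|=o_2(1)$. We also claim that
\begin{equation}\label{four}
\sum_i\E|w_i|^4\lesssim1/n .
\end{equation}
By \eqref{iso}, $\E w_i\lesssim n^{-1/2}$. The Burkholder--Rosenthal inequality bounds the fourth moment of a martingale by a constant times the second moment of its conditional variance plus the sum of the fourth moments of its increments. With \eqref{varj}, it gives
\[
\E|w_i-\E w_i|^4\lesssim n^{-2}+\sum_j\E|e_i^\top(Q-Q_j)v|^4 .
\]
For \eqref{four} it thus suffices that $\E\|(Q-Q_j)v\|^4\lesssim n^{-2}$. When $\|S\|\le C_0$, we have $\|(Q-Q_j)v\|\lesssim\kappa_j|r_j^*Q_jv|$, which is $O_4(n^{-1/2})$. On the complementary event use $\|Q-Q_j\|\le2/\eta$ and \eqref{norm}.

By \eqref{split} and \eqref{four},
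\[
\E\sum_i|h_i||w_i|^2\lesssim n^{-1/2}\{L\,\E\|w\|^2+\omega(L)\}
\]
for every $L$, so $\sum_i|h_i||w_i|^2=o_1(n^{-1/2})$. In addition $\|Ev\|=O_2(n^{-1/2})$. On the event $\|E\|\le1/2$, these bounds at $z$ and $\bar z$ yield
\[
\|EQv\|^2=o_1(n^{-1/2}),\qquad v^*QEQ\tilde v=(1-z)^{-2}v^*E\tilde v+o_1(n^{-1/2}).
\]
Use $Q_D=Q+zQEQ+z^2QEQ_DEQ$ together with \eqref{s1}. On the same event,
\begin{equation}\label{s2}
V^*Q_DV=(b-z)^{-1}I-(1-z)^{-2}\{U^*(S-I)U-zV^*EV\}+o_1(n^{-1/2}).
\end{equation}

\medskip\noindent\textit{Step 3: the deterministic term.} Let $m^\circ$ solve \eqref{mp} with the eigenvalues indexed by $\cI$ deleted, and let $b^\circ=-zm^\circ$. The deleted terms are $\lesssim1/n$, so Lemma \ref{det} gives $b-b^\circ\lesssim1/n$. Consider
\[
\varphi(s)=s+\frac1n\sum_{l\notin\cI}\frac{s\alpha_l}{s-\alpha_l},\qquad |s-1|\le3d/4 .
\]
On this disc, $|\varphi(s)-s|\le Ct$ and
\[
\Im\varphi(s)=\Im s\,\Big(1-\frac1n\sum_{l\notin\cI}\frac{\alpha_l^2}{|s-\alpha_l|^2}\Big)=\{1-O(t)\}\Im s .
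\]
By Rouch\'e's theorem, for large $n$ the function $\varphi$ has an analytic inverse $s(z)$ on $|z-1|<d/2$. This inverse preserves the sign of the imaginary part. Uniqueness in \eqref{mp} then gives $m^\circ=-1/s(z)$.

Hence $(b^\circ-z)^{-1}=s(z)/[z\{1-s(z)\}]$. Its only singularity in this disc is a simple pole at $\varphi(1)=\theta$, and $\theta\to1$. Fix a smooth cutoff $\chi$, supported in $(1-d/4,1+d/4)$ and equal to one near $1$, and put $g(x)=(x-\theta)\chi(x)$. Since $(z-\theta)/(b^\circ-z)$ is analytic across the support of $\chi$,
\begin{equation}\label{s3}
\pr g{(b-z)^{-1}}=\pr\chi{(z-\theta)(b^\circ-z)^{-1}}+O(1/n)=O(1/n).
\end{equation}

\medskip\noindent\textit{Step 4: the eigenvalues.} By Lemma \ref{loc}, with probability tending to one, $\chi(\lambda_l)$ equals one for $l\in\cI$ and zero otherwise. Let $\widehat V$ contain the corresponding eigenvectors of $\widehat R$. Put $\widehat\Lambda=\Diag(\lambda_l)_{l\in\cI}$ and $\Psi=V^*D^{-1/2}\widehat V$.

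Pair \eqref{s2} first with $\chi$ and then with $g$. We have $\pr g{(1-z)^{-2}}=-1$ and $\pr g{z(1-z)^{-2}}=-1+o(1)$. With \eqref{s3}, this gives
\[
\Psi\Psi^*=I+o_p(1),\qquad
\Psi(\widehat\Lambda-\theta I)\Psi^*=U^*(S-I)U-V^*EV+o_p(n^{-1/2}).
\]
The square matrix $\Psi$ is within $o_p(1)$ of a unitary matrix, and the right side of the second relation is $O_p(n^{-1/2})$. Weyl's inequality and $\theta\to1$ give \eqref{expS}. This completes the proof of Theorem \ref{exp}.\qed

\section{Proofs of the joint law and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{expL} and Lemma \ref{mean},
\[
L_n(f)-\mu_n(f)=\{\tr f(\Theta)-\E\tr f(\Theta)\}+a_f^\top h+h^\top B_fh+o_p(1).
\]
We reduce the quadratic form to finitely many coordinates, as in the classical treatment of degenerate $U$-statistics. Let $\Pi$ project onto $\min(k,p)$ leading eigenvectors of $\Omega$, and put $B'=B_f-\Pi B_f\Pi$. Since $\tr\Omega\le C$, we have $\|\Omega(I-\Pi)\|\le C/k$. Writing $B'=(I-\Pi)B_f+\Pi B_f(I-\Pi)$ gives
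\[
\Var(\zeta^\top B'\zeta)=2\|\Omega^{1/2}B'\Omega^{1/2}\|_F^2\le C/k .
\]
By \eqref{forms}, $\Cov(h)$ lies between $\{1-o(1)\}\Omega$ and $\{1+o(1)\}\Omega$. With $d_j=\dg\xi_j$,
\[
h^\top B'h=n^{-2}\sum_{j\ne l}d_j^\top B'd_l+n^{-1}\sum_jn^{-1}d_j^\top B'd_j .
\]
The first sum is centered with variance at most $C/k$. The second is an average of i.i.d.\ uniformly integrable variables, so it equals $\tr B'\Omega+o(1)$ in $L^1$. Therefore
\begin{equation}\label{rank}
\limsup_n\E|h^\top B_fh-h^\top\Pi B_f\Pi h-\tr B'\Omega|\le Ck^{-1/2},
\end{equation}
and the same bound holds for $\zeta$.

For fixed $k$, consider the eigenvector coordinates of $\Pi h$, the variables $a_f^\top h/\sigma_n(f)$, and the real and imaginary parts of the entries of
\[
\sqrt n\{U_\cI^*(S-I)U_\cI-V_\cI^*EV_\cI\}.
\]
Each has the form $\sqrt n\tr H(S-I)$ with $H$ Hermitian, and in each case $\cC(H,H)\le C$. For the first group this follows from $\|\Omega\|\le C$. For the second, $H=(H_f-A_f)/\{\sqrt n\,\sigma_n(f)\}$ and $\|A_f\|_F\le C\sqrt n$. For the third, use $\sum_i|v_i||\tilde v_i|\,\|g_ig_i^*\|_F\le1$ for unit vectors $v,\tilde v$.

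Lemma \ref{clt} thus applies to all these variables, jointly with $\tr f(\Theta)-\E\tr f(\Theta)$. With the quadratic forms reduced as in \eqref{rank}, the vector in the theorem is, up to $o_p(1)$, a function of these tight variables. This function is locally bounded and locally Lipschitz, uniformly in $n$. The Gaussian counterpart of the first two terms of $L_n(f)-\mu_n(f)$ is
\[
\cN(f)+n^{-1/2}\tr A_fW+a_f^\top\zeta=\cN(f)+n^{-1/2}\tr H_fW .
\]
Letting $n\to\infty$ and then $k\to\infty$ proves the approximation. Tightness follows because the right side of the theorem has bounded second moments.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gauss}]
For real $w$,
\[
\|G^*\Diag(w)G\|_F^2=w^\top(R\circ\overline R)w\le\min\{\|R\|\|w\|^2,\ \|w\|_\infty^2\tr R^2\}.
\]
The first bound is Schur's inequality for a nonnegative definite factor with unit diagonal. It gives $\|\Omega\|\le C\|R\|/n$, and hence
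\[
\Var(\zeta^\top B_f\zeta)\le2\|B_f\|^2\|\Omega\|\tr\Omega\le C\|R\|/n .
\]
The second bound gives $\|H_f\|_F^2\le C(n+\tr R^2)$. This proves \eqref{sizes}. If $\liminf v_n>0$, then $\sigma_n(f)/v_n$ is bounded, and the normal limit follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disp}]
Let $c_q=q/n$. Let $m_0$ solve \eqref{mp} with the spikes deleted, and put $\pi_0=(1+\delta m_0)^{-1}$. Lemma \ref{det} gives $m-m_0\lesssim1/n$, and Cauchy's formula gives the same for the derivatives.

Since $R_{ii}=1$, the spike eigenvectors have entries $O(p^{-1/2})$. The following approximations therefore hold with errors $\lesssim1/n$, the last in spectral norm:
\begin{gather*}
P_{ii}\simeq\pi_0,\qquad (RP^2)_{ii}\simeq\delta\pi_0^2,\qquad
\Gamma\simeq c_q\{1-\pi_0(z_1)\}\{1-\pi_0(z_2)\},\\
\mathcal B\simeq\pi_0^2I+n^{-1}\delta^2m_0'\pi_0^4\,\one\one^\top .
\end{gather*}
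Let $\Pi_b$ be the spectral projector of $G^*G$ for the eigenvalue $\delta$. Then $\|mG^*PG-(1-\pi_0)\Pi_b\|_F\lesssim1$. Using $\|G^*\Diag(w)G\|_F\le p\|w\|_\infty$, we obtain
\begin{equation}\label{Hflat}
\|H_f-\pr{f'}{\pi_0}(G^*G-\Pi_b)\|_F\le C .
\end{equation}

Take $f_1(x)=x$ and $f_2(x)=x^2-2\delta(1+c_q)x$, each multiplied by a cutoff equal to one on a large fixed interval. The functions $m_0$ and $\pi_0=1-(1+zm_0)/c_q$ are analytic off a bounded interval. By Cauchy's theorem, each pairing below is minus the coefficient of $z^{-1}$ in the product of the polynomial and the kernel at infinity. There
\[
m_0=-z^{-1}-c_q\delta z^{-2}+O(z^{-3}),\qquad \pi_0=1+\delta z^{-1}+\delta^2(1+c_q)z^{-2}+O(z^{-3}).
\]
It follows that
\begin{gather*}
\pr{f_1'}{\pi_0}=-\delta,\qquad \pr{f_2'}{\pi_0}=0,\qquad \pr{f_2'}{m_0'\pi_0^4}=-2,\\
\pr{f_2'}{\pi_0^2}=\pr{f_2'}{(1-\pi_0)^2}=-2\delta^2,\qquad \pr{f_2'}{(1-\pi_0)^k}=0\quad(k\ge3).
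\end{gather*}
Consequently $\|H_{f_2}\|_F\le C$ and $\sigma_n(f_2)\to1$. Moreover,
\[
\|B_{f_2}-\delta^2(I+n^{-1}\one\one^\top)\|\le C/n,\qquad \Var\cN(f_2)\to2(1+\alpha_x)c^2\delta^4 .
\]
Since $\tr P-q\pi_0\lesssim1$, we also have $\mu_n(f_1)=q\delta+O(1)$, and
\[
k_n:=\mu_n(f_2)+q\delta^2(1+c_q)
\]
is bounded. As $T_n=L_n(f_2)$ with probability tending to one, Theorem \ref{main} gives the first assertion.

Let $Y=\sum_{l>M}\lambda_l-q\delta$. By \eqref{Hflat} and $\sigma_n(f_1)\le C\sqrt n$, the same theorem gives $Y/\sqrt n\approx_d-\delta\one^\top\zeta/\sqrt n$, jointly with $T_n$ and the spikes. The second assertion now follows from the identity
\[
J_n=T_n+q\delta^2(1+c_q)-(q^{-1}+n^{-1})Y^2
\]
and the bound $(q^{-1}-p^{-1})(\one^\top\zeta)^2=O_p(1/n)$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Bai, Z. D. and Silverstein, J. W. (1998). No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 26, 316--345.
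\item Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 553--605.
\item Cai, T. T., Han, X. and Pan, G. (2020). Limiting laws for divergent spiked eigenvalues and largest nonspiked eigenvalue of sample covariance matrices. \emph{Ann. Statist.} 48. arXiv:1711.00217.
\item Chouard, C. (2022). Quantitative deterministic equivalent of sample covariance matrices with a general dependence structure. arXiv:2211.13044.
\item Diaconu, S. (2021). On the eigenstructure of covariance matrices with divergent spikes. arXiv:2112.07591.
\item Freedman, D. A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3, 100--118.
\item Gao, J., Han, X., Pan, G. and Yang, Y. (2017). High dimensional correlation matrices: the central limit theorem and its applications. \emph{J. R. Stat. Soc. B} 79, 677--693.
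\item Heiny, J., Hu, X. and Seo, F. (2026). Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.
\item John, S. (1971). Some optimal multivariate tests. \emph{Biometrika} 58, 123--127.
\item Li, Y., Pan, G., Xie, J. and Zhou, W. (2024). Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.
\item Liu, Z., Hu, J., Bai, Z. and Song, H. (2023). A CLT for the LSS of large-dimensional sample covariance matrices with diverging spikes. \emph{Ann. Statist.} 51. arXiv:2212.05896.
\item Mestre, X. and Vallet, P. (2017). Correlation tests and linear spectral statistics of the sample correlation matrix. \emph{IEEE Trans. Inform. Theory} 63.
\item Morales-Jimenez, D., Johnstone, I. M., McKay, M. R. and Yang, J. (2021). Asymptotics of eigenstructure of sample correlation matrices for high-dimensional spiked models. \emph{Statist. Sinica} 31. arXiv:1810.10214.
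\item Najim, J. and Yao, J. (2016). Gaussian fluctuations for linear spectral statistics of large random covariance matrices. \emph{Ann. Appl. Probab.} 26. arXiv:1309.3728.
\item Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 1175--1194.
\item Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} 55, 331--339.
\item Stark, T. and D\"ornemann, N. (2026). Quantitative resolvent calculus for sample covariance matrices. arXiv:2610.33087.
\item Yin, Y. (2024). Liberating dimension and spectral norm: a universal approach to spectral properties of sample covariance matrices. arXiv:2401.01012.
\item Yin, Y., Zheng, S. and Zou, T. (2023). Central limit theorem of linear spectral statistics of high-dimensional sample correlation matrices. \emph{Bernoulli} 29, 984--1006.
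\item Yin, Y. and Zhou, W. (2024). Inference for spiked eigenstructure under generalized covariance and correlation models. arXiv:2408.13848.
\item Yin, Y. Q., Bai, Z. D. and Krishnaiah, P. R. (1988). On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. \emph{Probab. Theory Related Fields} 78, 509--521.
\item Zhang, Z., Zheng, S., Pan, G. and Zhong, P. (2022). Asymptotic independence of spiked eigenvalues and linear spectral statistics for large sample covariance matrices. \emph{Ann. Statist.} 50. arXiv:2009.11010.
\item Zhao, H. (2026). On the log determinant of sample correlation matrices under Gaussianity. arXiv:2608.00565.
\item Zhou, T. and Yin, Y. (2026). When standardization spreads factor variation across the spectrum. arXiv:2610.30082.
\end{list}

\end{document}
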